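\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,enumitem}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=*}
\setlist[itemize,1]{leftmargin=*}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}[Lemma]{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Corollary}[Lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Lemma]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\cT}{\mathcal T}
\newcommand{\bu}{\mathbf u}
\newcommand{\bp}{\mathbf p}
\newcommand{\bw}{\mathbf w}
\newcommand{\bx}{\mathbf x}
\newcommand{\bz}{\mathbf z}
\newcommand{\fg}{\mathfrak g}
\newcommand{\fh}{\mathfrak h}
\newcommand{\fn}{\mathfrak n}
\newcommand{\fr}{\mathfrak r}
\newcommand{\fz}{\mathfrak z}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\Ad}{Ad}
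\DeclareMathOperator{\vol}{vol}

\begin{document}
\title[A short proof of time change rigidity]{A short proof of time change rigidity\\ for unipotent flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lindenstrauss and Wei proved that an ergodic unipotent flow on a quotient of a semisimple Lie group without compact factors is either loosely Kronecker or rigid under measurable time change. We give a short proof of their theorem. We show that the renormalizations of a Kakutani equivalence are asymptotically equivariant under $\SL_2(\R)$, and deduce by a continuity argument that they converge. The proof needs no regularization of the time change and no pointwise ergodic theorem for $\SL_2(\R)$.
\end{abstract}
\maketitle

\section{Introduction}

A measurable isomorphism between ergodic unipotent flows has to be algebraic. This was discovered by Ratner for horocycle flows \cite{Ra82}, extended by Witte \cite{Wi85,Wi87}, and later recovered from Ratner's classification of invariant measures \cite{Ra90}. Lindenstrauss and Wei \cite{LW23,LW25} showed that, with one family of exceptions, rigidity survives when the map is only required to respect the orbits and their orientation. The purpose of this paper is to give a short proof of their theorem.

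For $i=1,2$, let $G_i\neq\{e\}$ be the identity component of a real semisimple linear algebraic group with no compact factors, and let $\fg_i$ be its Lie algebra. Let $\Gamma_i<G_i$ be a lattice such that $G_i$ acts faithfully on $X_i=G_i/\Gamma_i$, and let $m_i$ be the Haar probability measure on $X_i$. Let $u^{(i)}_t$ be a one-parameter unipotent subgroup of $G_i$ that is ergodic on $(X_i,m_i)$. These hypotheses are in force throughout.

A \textbf{monotone} or \textbf{Kakutani equivalence} between the two flows is a measurable bijection $\psi$ between conull sets which preserves the measure class and maps orbits to orbits, keeping their order. Equivalently, $\psi$ is an isomorphism from a \textbf{time change} of the first flow to the second flow (see \cite{Ka77,ORW,LW23}), and we use it in this form. Thus $\psi$ is a bijection between invariant conull Borel sets, and there is a positive $\alpha\in L^1(m_1)$ such that $\psi_*(\alpha m_1)$ is proportional to $m_2$ and
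\begin{equation}\label{eq:tau}
\psi(u^{(1)}_tx)=u^{(2)}_{\tau(x,t)}\psi(x),\qquad \tau(x,t)=\int_0^t\alpha(u^{(1)}_sx)\,ds .
\end{equation}
The equivalence is \textbf{even} if $\int\alpha\,dm_1=1$. Two equivalences $\psi,\psi'$ are \textbf{cohomologous} if $\psi'(x)=u^{(2)}_{w(x)}\psi(x)$ a.e.\ for some measurable $w\colon X_1\to\R$. As in \cite{NW26}, we call $u^{(i)}_t$ \textbf{splitting} if there is a decomposition $\fg_i=\mathfrak{sl}_2(\R)\oplus\fg_i'$ into ideals in which its generator is $\left(\begin{smallmatrix}0&1\\0&0\end{smallmatrix}\right)\oplus0$.

\begin{Theorem}[Lindenstrauss--Wei]\label{thm:main}
The flows $(X_1,m_1,u^{(1)}_t)$ and $(X_2,m_2,u^{(2)}_t)$ are Kakutani equivalent if and only if one of the following holds.
\begin{enumerate}[label=\textup{(A\arabic*)}]
\item\label{A1} Both flows are splitting.
\item\label{A2} There are an isomorphism $\phi\colon G_1\to G_2$ and $c\in G_2$ with $\phi(\Gamma_1)=\Gamma_2$ and $\phi(u^{(1)}_t)=cu^{(2)}_tc^{-1}$, and every even Kakutani equivalence between the two flows is cohomologous to an isomorphism of flows.
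\end{enumerate}
\end{Theorem}

Recall that a flow is \textbf{loosely Kronecker} if it is Kakutani equivalent to an irrational linear flow on the $2$-torus. Ratner showed that horocycle flows have this property \cite{Ra78} and that their Cartesian squares do not \cite{Ra79}. Kanigowski, Vinhage and Wei \cite{KVW} showed that the loosely Kronecker flows in our class are exactly the splitting ones. Rigidity for regular time changes of horocycle flows is again due to Ratner \cite{Ra86}. Theorem~\ref{thm:main} was announced in \cite{LW23} and proved in \cite{LW25}. Nguyen and Wei \cite{NW26} have extended it beyond semisimple groups, building on the proof in \cite{LW25}.

Like \cite{Ra86} and \cite{LW25}, we study the renormalizations $\psi_n=a_{-n}\psi a_n$ of an even equivalence by a diagonal group. The argument has three steps.
\begin{enumerate}
\item Two orbits of a non-splitting flow that can be matched for a long time stay close in the group for a comparable time (\S\ref{sec:main}). We measure this time by a single polynomial, in which the time change does not appear. The proof is then one Borel--Cantelli estimate and one geometric series, and it applies directly to $L^1$ time changes.
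\item The maps $\psi_n$ are asymptotically equivariant under all of $\SL_2(\R)$ (\S\ref{sec:sl2}). The equivariance under the opposite unipotent group is read off from a relation between $2\times2$ matrices. No rate is needed.
\item If $n,k$ are large and $\psi_n,\psi_k$ are within a fixed small distance, then their distance is in fact $o(1)$ (\S\ref{sec:limit}). Since the distance from $\psi_k$ to $\psi_{k+1}$ tends to zero, the sequence cannot cross the forbidden range of distances, and so it converges.
\end{enumerate}
Steps (2) and (3) are the main new point. They replace the $\SL_2(\R)$ ergodic theorem and the quantitative renormalization argument, which form the most delicate part of \cite{LW25}. Step (1) dispenses with the smoothing of time changes and of matchings, the combinatorial algorithm, and the study of neighborhoods of a normal core in that paper.

Several ideas are borrowed. The Main Lemma, the gap lemma behind it, and the summation over scales go back to \cite{Ra79} and were developed in \cite{KVW,LW25}. Bounding the exceptional set by a linear representation and a sublevel set estimate is the approach of \cite{LW25}. Proposition~\ref{prop:diag} is a statement of Lindenstrauss and Wei, with a different proof. Using a vector fixed by a unipotent group to ignore motion along that group is a standard device; see \cite{MT94}. Step (3) is in the spirit of the deformation arguments for cocycles of Popa \cite{Po07} and Ioana \cite{Io13}.

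Apart from textbook facts we use only the four published results stated in \S\ref{sec:quoted}. In particular, we take the sufficiency of \ref{A1} from \cite{KVW} and finish with the isomorphism theorem of Ratner and Witte, as Lindenstrauss and Wei do. No result of \cite{LW23,LW25} is used.

\section{Some preliminaries}

\subsection{Our setup}
Let $H=\SL_2(\R)$ and
\[
u_t=\begin{pmatrix}1&t\\0&1\end{pmatrix},\qquad
a_t=\begin{pmatrix}e^t&0\\0&e^{-t}\end{pmatrix},\qquad
v_t=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad U=\{u_t:t\in\R\}.
\]
Then $a_nu_ta_{-n}=u_{e^{2n}t}$ and $a_nv_ta_{-n}=v_{e^{-2n}t}$. By the Jacobson--Morozov theorem and the linearity of $G_i$, there is a homomorphism $H\to G_i$ with finite kernel that takes $u_t$ to $u^{(i)}_t$. We fix these homomorphisms, let $H$ act on both spaces, and use the same letters for elements of $H$ and their images. The Lie algebra $\fh_i$ of the image is an ideal of $\fg_i$ exactly when $u^{(i)}_t$ is splitting. By the Mautner phenomenon $a_1$ is ergodic on $X_i$.

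We write $G,\Gamma,\fg,\fh$ for $G_2,\Gamma_2,\fg_2,\fh_2$. Let $d$ be a right invariant Riemannian metric on $G$, as well as the induced metric on $X_2$, and let $B_\delta\subset G$ be the open $\delta$-ball around $e$. Bounded subsets of $G$ act on $X_2$ by uniformly Lipschitz maps. For every compact $K\subset X_2$ there is $\iota(K)>0$ such that
\begin{equation}\label{eq:inj}
d(gy,g'y)=d(g,g')\qquad\text{for }y\in K,\quad g,g'\in B_{\iota(K)}.
\end{equation}

Lebesgue measure on $\R$ is denoted by $|\cdot|$. For $E\subset X_1$, let $E^*$ be the set of $x\in E$ such that $|\{t\in[0,T]:u_tx\notin E\}|\le T/10$ for all $T>0$. The maximal ergodic inequality gives
\begin{equation}\label{eq:max}
1-m_1(E^*)\le 11\,(1-m_1(E)).
\end{equation}

\subsection{Chain basis and separation time}
Write $\fg=\fh\oplus\fz\oplus\fr$, where $\fz$ is the centralizer of $\fh$ and $\fr$ is an $H$-invariant complement to $\fh\oplus\fz$. Then $\fr$ has no nonzero $H$-fixed vectors. Every $g\in G$ near $e$ has unique small coordinates
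\begin{equation}\label{eq:chart}
g=\exp(\bw)\,v_r\,a_\theta\,u_s\exp(\bz),\qquad \bw\in\fr,\quad \bz\in\fz,
\end{equation}
and
\begin{equation}\label{eq:conj}
a_{-n}ga_n=\exp(\Ad(a_{-n})\bw)\,v_{e^{2n}r}\,a_\theta\,u_{e^{-2n}s}\exp(\bz).
\end{equation}

Let $\bu\in\fh$ be the generator of $U$, and let $\bp$ be a nonzero vector in the line $\wedge^3\fh\subset\wedge^3\fg$. The vector $\bp$ is fixed by $H$. Its stabilizer in $\fg$ is $\fh\oplus\fz$, the normalizer of $\fh$. Fix a Euclidean norm on $\fg$, and give $\fg\oplus\wedge^3\fg$ the induced norm. The map $\bw\mapsto\exp(\bw)\bp$ on $\fr$ is an immersion at $0$, so there are $\eta_0,\eta>0$ with
\begin{equation}\label{eq:eta}
\|\exp(\bw)\bp-\bp\|>\eta\qquad\text{for all $\bw\in\fr$ with }\|\bw\|=\eta_0 .
\end{equation}
Put $\xi=(\bu,\bp)\in\fg\oplus\wedge^3\fg$, a vector fixed by $U$. Choose $\delta_0>0$ so small that every $g\in B_{\delta_0}$ has coordinates \eqref{eq:chart} with $\|\bw\|<\eta_0$, and satisfies $\|g\xi-\xi\|\le\eta/2$. We will decrease $\delta_0$ once more in Lemma~\ref{lem:gap}.

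\begin{Definition}
The \textbf{separation time} of $g\in B_{\delta_0}$ is
\[
\cT(g)=\inf\{|t|:\|u_tg\xi-\xi\|\ge\eta\}\in(0,\infty].
\]
\end{Definition}

Clearly $\cT(g)\to\infty$ as $g\to e$. The sets $\{\cT\ge R\}$ play the role of the Kakutani--Bowen balls of \cite{KVW,LW25}.

\begin{Lemma}\label{lem:coord}
Let $g\in B_{\delta_0}$ have coordinates \eqref{eq:chart}.
\begin{enumerate}
\item If $n\ge0$ and $\cT(g)\ge e^{2n}$, then $r=O(e^{-2n})$ and $\Ad(a_{-n})\bw=O(e^{-n})$.
\item $\cT(g)=\infty$ if and only if $g$ lies in the normalizer $N_G(U)$. In that case $r=0$ and $[\bu,\bw]=0$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Put $R=e^{2n}$ and $\bw_t=\Ad(u_t)\bw$. Since $u_tg\bp=\exp(\bw_t)\bp$, continuity and \eqref{eq:eta} give $\|\bw_t\|<\eta_0$ for $|t|\le R$.

Decompose $\fr$ into irreducible summands. Each has a highest weight $\lambda\ge1$ and a chain basis $\bx_0,\dots,\bx_\lambda$, where $\bx_j$ has weight $\lambda-2j$, $[\bu,\bx_j]=\bx_{j-1}$ and $[\bu,\bx_0]=0$. If $w_j$ are the corresponding coordinates of $\bw$, then the $\bx_0$-coordinate of $\bw_t$ is $\sum_jw_jt^j/j!$. Hence $w_j=O(R^{-j})$. As $\Ad(a_{-n})$ multiplies $w_j$ by $R^{j-\lambda/2}$, we get $\Ad(a_{-n})\bw=O(R^{-1/2})$.

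Next, $u_tv_ra_\theta\bu=\exp(-\bw_t)u_tg\bu$ is bounded for $|t|\le R$. As an element of $\mathfrak{sl}_2(\R)$ it has upper right entry $e^{2\theta}(1+tr)^2$, so $r=O(1/R)$. This proves (1).

If $\cT(g)=\infty$, these bounds give $r=0$ and $w_j=0$ for $j\ge1$. So $[\bu,\bw]=0$ and $g\in N_G(U)$. Conversely, if $g\in N_G(U)$ then $u_tg\xi=g\xi$ for all $t$.
\end{proof}

\subsection{Results from the literature}\label{sec:quoted}

\begin{Theorem}[{\cite{Wi85}, \cite[Cor.~6]{Ra90}}]\label{thm:iso}
If the flows $(X_i,m_i,u^{(i)}_t)$, $i=1,2$, are measurably isomorphic, then there are an isomorphism $\phi\colon G_1\to G_2$ and $c\in G_2$ with $\phi(\Gamma_1)=\Gamma_2$ and $\phi(u^{(1)}_t)=cu^{(2)}_tc^{-1}$.
\end{Theorem}

\begin{Theorem}[{\cite[Thm.~1.1 and Cor.~1.2]{KVW}}]\label{thm:LK}
An ergodic splitting flow is loosely Kronecker.
\end{Theorem}

\begin{Theorem}[{Strong spectral gap; see \cite{KM99} and \cite[Introduction]{KS09}}]\label{thm:ssg}
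Let $\Gamma'$ be an irreducible lattice in a connected semisimple group $G'$ with finite center and no compact factors. Then some tensor power of the representation of $G'$ on the space $L^2_0(G'/\Gamma')$ of functions of mean zero is weakly contained in the regular representation of $G'$.
\end{Theorem}

This is usually stated as $L^p$-integrability of matrix coefficients for some $p<\infty$, which gives the form above by \cite{CHH}.

\begin{Proposition}[{\cite[Prop.~3.4]{KM98}}]\label{prop:good}
Let $\mathcal F$ be a finite dimensional space of real analytic functions on $G$. There are a bounded open neighborhood $O$ of $e$ and $C,\chi>0$ such that for all nonzero $f\in\mathcal F$ and all $\epsilon>0$,
\[
\vol\{q\in O:|f(q)|\le\epsilon\sup\nolimits_O|f|\}\le C\epsilon^\chi .
\]
\end{Proposition}

\section{Reduction to an even Kakutani equivalence}

Replacing $\psi$ by $a_s\psi$ multiplies $\alpha$ by $e^{2s}$. So Kakutani equivalent flows admit an even equivalence, and Theorem~\ref{thm:main} will follow from the next statement.

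\begin{Theorem}\label{thm:even}
If $u^{(2)}_t$ is not splitting, then every even Kakutani equivalence $\psi\colon X_1\to X_2$ is cohomologous to an isomorphism of flows.
\end{Theorem}

Until the proof of this theorem is complete, we assume that $\fh$ is not an ideal of $\fg$ and that $\psi$ is even. For real $n\ge0$ put
\[
\psi_n(x)=a_{-n}\psi(a_nx),\qquad \tau_n(x,t)=e^{-2n}\tau(a_nx,e^{2n}t),
\]
so that $\psi_n(u_tx)=u_{\tau_n(x,t)}\psi_n(x)$. These maps satisfy two estimates that are uniform in $n$.

First, $\tau(x,t)/t\to1$ a.e.\ as $t\to\pm\infty$. Hence $\tau_n(\cdot,t)\to t$ in measure for each $t$. Moreover, the sets
\[
Q_n(M)=\{x:|\tau_n(x,t)-t|\le|t|/2+M\text{ for all }t\in\R\}
\]
contain $a_{-n}Q_0(M)$, so their measure tends to $1$ as $M\to\infty$, uniformly in $n$. By the cocycle identity,
\begin{equation}\label{eq:coarse}
\tfrac12|t-t'|-M\le|\tau_n(x,t)-\tau_n(x,t')|\le\tfrac32|t-t'|+M
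\qquad\text{if }u_{t'}x\in Q_n(M).
\end{equation}

Second, $m_1(\psi_n^{-1}Y)=(\psi_*m_1)(a_nY)$, and $\psi_*m_1$ is equivalent to $m_2$. Hence, uniformly in $n$ and $Y\subset X_2$,
\begin{equation}\label{eq:ac}
m_1(\psi_n^{-1}Y)\to0\quad\Longleftrightarrow\quad m_2(Y)\to0 .
\end{equation}

Convergence in measure of maps $X_1\to X_2$ is given by the complete metric
\[
D(f,f')=\int\min\{1,d(f(x),f'(x))\}\,dm_1(x).
\]
We write $f_n\approx f_n'$ if $D(f_n,f_n')\to0$. This relation is preserved when both sides are precomposed with an element of $H$. It is also preserved when both sides are multiplied on the left by maps $X_1\to G$ that are bounded in probability.

\section{Main lemma}\label{sec:main}

\begin{Definition}
Let $M\ge1$, $\delta\in(0,\delta_0)$ and $R\in(0,\infty]$. An \textbf{$(M,\delta,R)$-matching} of $y,z\in X_2$ consists of a measurable set $S\subset[0,\infty)$ containing $0$, functions $\sigma,\sigma'\colon S\to\R$ vanishing at $0$, and elements $g_t\in B_\delta$ for $t\in S$, such that
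\begin{enumerate}[label=(M\arabic*)]
\item\label{M1} $|S\cap[0,T]|\ge T/2$ for $0<T<R$;
\item\label{M2} $\frac12|t-t'|-M\le|\sigma(t)-\sigma(t')|\le2|t-t'|+M$ for $t,t'\in S$, and $\sigma'$ satisfies the same upper bound;
\item\label{M3} $u_{\sigma(t)}y=g_tu_{\sigma'(t)}z$ for $t\in S$.
\end{enumerate}
\end{Definition}

\begin{Lemma}[Main Lemma]\label{lem:main}
There are $c_0>0$ and an a.e.\ finite measurable function $n_0$ on $X_2$ with the following property. Let $M\ge1$, and let $\delta$ be sufficiently small in terms of $M$. If an $(M,\delta,R)$-matching of $y,z$ satisfies $n_0(u_{\sigma(t)}y)\le M$ for all $t\in S$, then $\cT(g_0)\ge c_0R$.
\end{Lemma}

We derive this from the following lemma, which supplies the function $n_0$. Its proof is the only place where we use that $\fh$ is not an ideal.

\begin{Lemma}[Gap lemma]\label{lem:gap}
If $\delta_0$ is small enough, there are $\omega>0$ and an a.e.\ finite measurable function $n_0$ on $X_2$ with the following property. Let $n\ge n_0(y)$ be an integer, let $g,g'\in B_{\delta_0}$ satisfy $\cT(g),\cT(g')\ge e^{2n}$, and let $|s|,|s'|\le e^{(2+\omega)n}$. If
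\[
y=gz\qquad\text{and}\qquad u_sy=g'u_{s'}z
\]
for some $z\in X_2$, then $u_sg=g'u_{s'}$.
\end{Lemma}

Letting $n\to\infty$ and using Lemma~\ref{lem:coord}(2), we obtain a uniqueness statement.

\begin{Corollary}\label{cor:unique}
Let $n_0(y)<\infty$ and $g,g'\in B_{\delta_0}\cap N_G(U)$. If $y=gz$ and $y\in Ug'Uz$, then $Ug=Ug'$.
\end{Corollary}

\begin{proof}[Proof of Lemma~\ref{lem:main} from Lemma~\ref{lem:gap}]
Let $\ell\ge1$ bound the degrees of the polynomials $s\mapsto u_sg\xi$. We first claim that if $g\in B_{\delta_0}$ and $\cT(g)\le\Lambda$, then the set
\begin{equation}\label{eq:sublevel}
\{s\in[-3\Lambda,3\Lambda]:\|u_sg\xi-\xi\|\le\eta\}
\end{equation}
is a union of at most $2\ell$ intervals, each of length $O(\Lambda(\cT(g)/\Lambda)^{1/\ell})$. Put $P(s)=u_sg\xi-\xi$. The number of intervals is bounded by the degree of $\|P\|^2$. If one of them has length $\lambda\Lambda>0$, Lagrange interpolation on it gives $\|P'\|=O(\eta\lambda^{-\ell}/\Lambda)$ on $[-3\Lambda,3\Lambda]$. Since $\|P\|$ grows from at most $\eta/2$ to $\eta$ within time $\cT(g)$, we get $\lambda^\ell=O(\cT(g)/\Lambda)$, as claimed.

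Let $c_0<e^{-2}$ be a constant to be chosen, and suppose that $T=\cT(g_0)/c_0$ is less than $R$. For $t\in S\cap[0,T]$ put
\[
k(t)=\left\lfloor\tfrac12\log\min\{\cT(g_t),\cT(g_0)\}\right\rfloor,
\]
and let $S_k$ be the set where $k(t)=k$. We have $k_*\le k(t)\le k(0)$, where $k_*$ depends only on $\delta$ and tends to infinity as $\delta\to0$. Fix $k$ in this range and let $\Lambda=\min\{T,\frac13e^{(2+\omega)k}\}$. If $\delta$ is small in terms of $c_0$ and $M$, then
\[
k\ge M,\qquad \Lambda\ge e^{2k+2},\qquad\text{and}\qquad \Lambda=T\ \text{ when }k=k(0).
\]

Divide $[0,T]$ into $\lceil T/\Lambda\rceil$ intervals of length at most $\Lambda$, and let $J$ be one that meets $S_k$. Choose $t_0\in J\cap S_k$ with $\cT(g_{t_0})<e^{2k+2}$. If $k<k(0)$, any point will do. If $k=k(0)$, then $J=[0,T]$ and we take $t_0=0$.

For $t\in J\cap S_k$, the numbers $s=\sigma(t)-\sigma(t_0)$ and $s'=\sigma'(t)-\sigma'(t_0)$ have absolute value at most $3\Lambda\le e^{(2+\omega)k}$. By \ref{M3} and Lemma~\ref{lem:gap}, applied at the point $u_{\sigma(t_0)}y$, we have $u_sg_{t_0}=g_tu_{s'}$. Thus $u_sg_{t_0}\xi=g_t\xi$, and $s$ lies in the set \eqref{eq:sublevel} for $g=g_{t_0}$. By the claim and the lower bound in \ref{M2}, the outer measure of $J\cap S_k$ is
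\[
O\bigl(\Lambda(e^{2k}/\Lambda)^{1/\ell}+M\bigr)=O\bigl(\Lambda(e^{2k}/\Lambda)^{1/\ell}\bigr),
\]
because $M\le e^{2k}\le\Lambda$. Summing over $J$, the outer measure of $S_k$ is
\[
O\bigl(T(e^{2k}/T)^{1/\ell}+Te^{-\omega k/\ell}\bigr).
\]
Now sum over $k$, using $e^{2k(0)}\le c_0T$. Together with \ref{M1} this gives
\[
T/2\le|S\cap[0,T]|\le CT\bigl(c_0^{1/\ell}+e^{-\omega k_*/\ell}\bigr),
\]
with $C$ independent of $c_0$, $M$ and $\delta$. This is false if first $c_0$ and then $\delta$ are chosen small.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:gap}]
\emph{Step 1: a representation that detects $\Gamma$.}
Let $W\subset\wedge^3\fg$ be the span of $G\bp$, and let $\fn$ be the ideal of $\fg$ that acts trivially on $W$. Since $\fn$ annihilates $\bp$, it normalizes $\fh$. So $[\fn,\fh]\subset\fn\cap\fh$, which is $0$ or $\fh$. In the second case $\fh$ would be an ideal of $\fn$, and hence of $\fg$. Therefore $H$ acts trivially on $\fn$.

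As $\fn$ is semisimple, the representation of $G$ on $W\oplus\fn$ has a discrete kernel. This kernel is central and finite, and it meets $\Gamma$ trivially because $G$ acts faithfully on $X_2$. The image of $G$ is closed, being a connected semisimple linear group. So $\Gamma$ embeds as a discrete subgroup, and there is $\eta_1>0$ such that
\begin{equation}\label{eq:discrete}
\|\gamma|_W-1\|\ge\eta_1\quad\text{or}\quad\|\gamma|_{\fn}-1\|\ge\eta_1\qquad\text{for every }\gamma\in\Gamma\setminus\{e\}.
\end{equation}
Let $\Gamma^+$ be the set of $\gamma\in\Gamma$ satisfying the first inequality.

\emph{Step 2: the exceptional sets.}
Apply Proposition~\ref{prop:good} to the span of the coordinates of $q\mapsto q^{-1}\bp$, and let $O$ be the resulting neighborhood. By analyticity $O^{-1}\bp$ spans $W$. So $\sup_{q\in O}\|(\gamma-1)q^{-1}\bp\|$ is bounded below uniformly in $\gamma\in\Gamma^+$, and
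\[
\vol\{q\in O:\|(\gamma-1)q^{-1}\bp\|\le\epsilon\}=O(\epsilon^\chi)\qquad\text{uniformly in }\gamma\in\Gamma^+ .
\]
The number of $\gamma\in\Gamma$ with $\|\Ad\gamma\|\le T$ grows at most polynomially in $T$, since the volume of the corresponding ball in $G$ does. For $\zeta>0$ let $Y_k$ be the set of points $q\Gamma$, $q\in O$, for which some $\gamma\in\Gamma^+$ satisfies
\begin{equation}\label{eq:bad}
\|\Ad\gamma\|\le e^{\zeta k},\qquad\|(\gamma-1)q^{-1}\bp\|\le e^{-k/2}.
\end{equation}
Fix $\zeta$ so small that $\sum_km_2(Y_k)<\infty$.

Let $\omega\in(0,1)$ be a constant to be chosen. By the Borel--Cantelli lemma and the ergodic theorem for $a_{-1}$, there is an a.e.\ finite measurable function $n_0$ such that for every $n\ge n_0(y)$,
\begin{equation}\label{eq:return}
a_{-k}y\in O\Gamma\setminus Y_k\qquad\text{for some integer }k\in[(1-\omega)n,n].
\end{equation}
We may take $n_0$ larger than any given constant.

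\emph{Step 3: conclusion.}
Take the data in the statement, take $k$ as in \eqref{eq:return}, and write $a_{-k}y=q\Gamma$ with $q\in O$. The element $u_{-s}g'u_{s'}g^{-1}$ fixes $y$, so there is $\gamma\in\Gamma$ with
\[
q\gamma q^{-1}=a_{-k}\,u_{-s}g'u_{s'}g^{-1}\,a_k
=u_{-e^{-2k}s}\,(a_{-k}g'a_k)\,u_{e^{-2k}s'}\,(a_{-k}ga_k)^{-1}.
\]
We must show that $\gamma=e$. The two unipotent parameters on the right are at most $e^{3\omega n}$ in absolute value. By \eqref{eq:conj} and Lemma~\ref{lem:coord}(1), each of $a_{-k}ga_k$ and $a_{-k}g'a_k$ is the product of an element $O(e^{-k})$-close to $e$ and a bounded element fixing $\bp$. Since $U$ also fixes $\bp$, for large $n$ we have
\[
\|\Ad\gamma\|\le e^{C\omega n},\qquad
\|(\gamma-1)q^{-1}\bp\|=\|q^{-1}(q\gamma q^{-1}\bp-\bp)\|\le e^{C\omega n-k},
\]
with $C$ independent of $\omega$. If $\omega$ is small, these bounds imply \eqref{eq:bad}. As $q\Gamma\notin Y_k$, we conclude that $\gamma\notin\Gamma^+$.

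On the other hand, $H$ acts trivially on $\fn$, so $\gamma$ acts on $\fn$ as $q^{-1}g'g^{-1}q$. If $\delta_0$ is small, this gives $\|\gamma|_{\fn}-1\|<\eta_1$. Thus both inequalities in \eqref{eq:discrete} fail, and $\gamma=e$.
\end{proof}

In applying the Main Lemma we use the sets
\[
E_n(M)=\{x\in Q_n(M):n_0(\psi_n(x))\le M\}.
\]
By \eqref{eq:ac}, $m_1(E_n(M))\to1$ as $M\to\infty$, uniformly in $n$.

\section{Asymptotic compatibility of \texorpdfstring{$\SL_2(\R)$}{SL2(R)}}\label{sec:sl2}

\begin{Proposition}\label{prop:equiv}
For every $h\in H$ we have $\psi_n(hx)\approx h\psi_n(x)$ as $n\to\infty$.
\end{Proposition}

\begin{proof}
The elements $h$ with this property form a group. It contains $U$, because $\tau_n(\cdot,t)\to t$ in measure. So it suffices to treat $h=v_r$ with $r>0$.

\emph{Step 1: separation times.}
For $\rho>0$, choose measurably an element $g_\rho(x)\in G$ closest to $e$ with $\psi(v_\rho x)=g_\rho(x)\psi(x)$. By Lusin's theorem, $g_\rho\to e$ in measure as $\rho\to0$. We claim that for every $\epsilon>0$ there is $\kappa>0$ such that
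\begin{equation}\label{eq:Tbound}
m_1\{x:g_\rho(x)\in B_{\delta_0},\ \cT(g_\rho(x))\ge c_0\kappa/\rho\}\ge1-22\epsilon\qquad\text{for }0<\rho\le\kappa .
\end{equation}
Choose $M$ and a compact set $E\subset E_0(M)$ with $m_1(E)>1-\epsilon$ on which $\psi$ is continuous. Let $\delta$ be given by the Main Lemma. We have
\[
u_tv_\rho=h_tu_{s(t)},\qquad\text{where}\quad s(t)=\frac t{1+\rho t},\quad
h_t=\begin{pmatrix}1+\rho t&0\\\rho&(1+\rho t)^{-1}\end{pmatrix}.
\]
Let $\rho\le\kappa\le1/10$ and $R=\kappa/\rho$. For $0\le t\le R$, the derivative of $s(t)$ lies in $[0.8,1]$ and $h_t$ is $O(\kappa)$-close to $e$. Fix $\kappa$ so small that $d(\psi(h_tx'),\psi(x'))<\delta$ for these $t$ whenever $x',h_tx'\in E$.

Suppose that $x,v_\rho x\in E^*$. Put
\[
S=\{t\in[0,R]:u_tv_\rho x\in E,\ u_{s(t)}x\in E\},\qquad\sigma(t)=\tau(v_\rho x,t),\qquad\sigma'(t)=\tau(x,s(t)).
\]
These data give an $(M,\delta,R)$-matching of $\psi(v_\rho x)$ and $\psi(x)$ whose initial element is $g_\rho(x)$. Indeed, \ref{M1} holds by the definition of $E^*$, \ref{M2} by \eqref{eq:coarse}, and \ref{M3} by the choice of $\kappa$. The Main Lemma and \eqref{eq:max} now give \eqref{eq:Tbound}.

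\emph{Step 2: equivariance up to a factor.}
Write the $v$-coordinate of $g_\rho(x)$ in \eqref{eq:chart} as $\rho\beta_\rho(x)$, putting $\beta_\rho(x)=0$ if $g_\rho(x)\notin B_{\delta_0}$. By \eqref{eq:Tbound} and Lemma~\ref{lem:coord}(1), $\beta_\rho$ is bounded in probability as $\rho\to0$.

Fix $r>0$ and let $\rho=re^{-2n}$. On the set in \eqref{eq:Tbound}, Lemma~\ref{lem:coord}(1) applies with $n-n_1$ in place of $n$, where $n_1$ depends only on $r$ and $\epsilon$. So the $\bw$-coordinate of $g_\rho$ satisfies $\Ad(a_{-n})\bw\to0$ in measure. The coordinates $\theta,s,\bz$ tend to $0$ in measure because $g_\rho\to e$. By \eqref{eq:conj},
\begin{equation}\label{eq:beta}
\psi_n(v_rx)=a_{-n}g_\rho(a_nx)a_n\,\psi_n(x)\approx v_{r\beta_\rho(a_nx)}\psi_n(x).
\end{equation}
It remains to show that $\beta_\rho\to1$ in measure.

\emph{Step 3: the factor is $1$.}
For $s>0$ we have the matrix identity
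\[
u_sv_su_s=v_qu_pv_q,\qquad\text{where}\quad p=2s+s^3,\quad q=\frac s{2+s^2}.
\]
Evaluate $\psi_n(u_sv_su_sx)$ in the two corresponding ways, using \eqref{eq:beta} and the case of $U$. For fixed $s$ we obtain
\begin{equation}\label{eq:twoways}
u_sv_{s\beta}u_s\,\psi_n(x)\approx v_{q\beta'}u_pv_{q\beta''}\,\psi_n(x).
\end{equation}
Here $\beta=\beta_{se^{-2n}}(a_nu_sx)$, and $\beta',\beta''$ are functions of $x$ with the same distribution as $\beta_{qe^{-2n}}$.

Let $\epsilon>0$. Choose $C$ with $m_1\{|\beta_\rho|>C\}<\epsilon$ for all small $\rho$. By \eqref{eq:ac}, choose a compact $K\subset X_2$ with $m_1(\psi_n^{-1}K)>1-\epsilon$ for all $n$. Then fix $s$ small in terms of $C$ and $K$. For large $n$, outside a set of measure $4\epsilon$, we have $\psi_n(x)\in K$, and both products in \eqref{eq:twoways} lie in a small neighborhood of the identity of $H$ that embeds in $B_{\iota(K)}$. There, by \eqref{eq:inj}, the difference of the two matrices tends to $0$ in measure. Their upper right entries are $2s+s^3\beta$ and $2s+s^3$. Since $n$ is a real parameter, it follows that
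\[
\limsup_{\rho\to0}m_1\{|\beta_\rho-1|>\epsilon\}\le4\epsilon .
\]
As $\epsilon$ was arbitrary, $\beta_\rho\to1$ in measure.
\end{proof}

From now on the indices of $\psi_n$ are integers. Since $\psi_{n+1}(x)=a_{-1}\psi_n(a_1x)$, the case $h=a_1$ gives
\begin{equation}\label{eq:step}
D(\psi_{n+1},\psi_n)\to0 .
\end{equation}

\section{Compatibility of the diagonal group}

\begin{Proposition}\label{prop:diag}
There is an element $b\in G$ centralizing $U$ such that $\psi'=b\psi$ satisfies $\psi'(a_1x)\in Ua_1\psi'(x)$ a.e.
\end{Proposition}

The proof uses the Main Lemma with $R=\infty$, in the following form.

\begin{Lemma}\label{lem:close}
For every $\epsilon\in(0,\delta_0)$ there is $\kappa>0$ with the following property. If $n,k\ge0$ and $D(\psi_k,\psi_n)<\kappa$, then there is $c\in B_\epsilon\cap N_G(U)$ such that
\[
\psi_k(x)\in(B_\epsilon\cap Uc)\,\psi_n(x)
\]
on a set of measure greater than $0.9$. Moreover, $\psi_k(x)\in Uc\,\psi_n(x)$ a.e.
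\end{Lemma}

\begin{proof}
Choose $M$ with $m_1(E_n(M))>0.999$ for all $n$. Let $\delta<\min\{\epsilon,1\}$ be given by the Main Lemma, and put $\kappa=\delta/1000$. The set
\[
E=E_n(M)\cap E_k(M)\cap\{x:d(\psi_k(x),\psi_n(x))<\delta\}
\]
has measure greater than $0.997$, so $m_1(E^*)>0.9$. For $x\in E$ write $\psi_k(x)=g(x)\psi_n(x)$, with $g\colon E\to B_\delta$ measurable. If $x\in E^*$, then by \eqref{eq:coarse}
\[
S=\{t\ge0:u_tx\in E\},\qquad\sigma=\tau_k(x,\cdot),\qquad\sigma'=\tau_n(x,\cdot),\qquad g_t=g(u_tx)
\]
is an $(M,\delta,\infty)$-matching of $\psi_k(x)$ and $\psi_n(x)$. Hence $\cT(g(x))=\infty$, that is, $g(x)\in N_G(U)$.

If both $x$ and $u_tx$ lie in $E^*$, Corollary~\ref{cor:unique} gives $Ug(u_tx)=Ug(x)$. By ergodicity, $Ug(x)$ equals a fixed coset $Uc$ for a.e.\ $x\in E^*$, and we may take $c$ to be a value of $g$. The last assertion follows because the set where $\psi_k(x)\in Uc\,\psi_n(x)$ is $U$-invariant.
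\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:diag}]
By \eqref{eq:step} and Lemma~\ref{lem:close}, there are $n$ and $c'\in B_{\delta_0}\cap N_G(U)$ with $\psi_{n+1}(x)\in Uc'\psi_n(x)$ a.e. Put $c=a_nc'a_{-n}$. Then $\psi_1(x)=u_{t(x)}c\,\psi(x)$ a.e.\ for a measurable function $t$, and hence
\begin{equation}\label{eq:iterate}
\psi_{j+1}(x)=u_{e^{-2j}t(a_jx)}\,c_j\,\psi_j(x),\qquad\text{where }c_j=a_{-j}ca_j .
\end{equation}
By Lemma~\ref{lem:coord}(2), $c'=\exp(\bw)a_\theta u_s\exp(\bz)$ with $[\bu,\bw]=0$. By Lemma~\ref{lem:coord}(1) and \eqref{eq:conj}, the elements $c_j$ converge at the rate $O(e^{-j})$ to $c_\infty=a_\theta\exp(\bz)$.

The functions $e^{-2j}t(a_jx)$ tend to $0$ in measure. So \eqref{eq:iterate} and \eqref{eq:step} give $c_\infty\psi_j\approx\psi_j$. By \eqref{eq:ac}, $c_\infty$ acts trivially on $X_2$, and thus $c_\infty=e$.

It follows that each $c_j$ centralizes $U$, and that the limit $b=\lim_jc_j\cdots c_1c_0$ exists. It centralizes $U$ and satisfies $a_{-1}ba_1c=b$. Therefore
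\[
a_{-1}b\,\psi(a_1x)=a_{-1}ba_1\,\psi_1(x)\in Ub\,\psi(x)\qquad\text{a.e.}\qedhere
\]
\end{proof}

The map $b\psi$ is again an even Kakutani equivalence, so everything proved so far applies to it. If it is cohomologous to an isomorphism, then so is $\psi$. We therefore replace $\psi$ by $b\psi$, and assume from now on that
\begin{equation}\label{eq:sameorbit}
\psi_n(x)\in U\psi(x)\qquad\text{a.e., for all integers }n\ge0 .
\end{equation}
By Corollary~\ref{cor:unique} with $g'=e$, the coset $Uc$ in Lemma~\ref{lem:close} is now $U$. This gives:

\begin{Corollary}\label{cor:close}
For every $\epsilon\in(0,\delta_0)$ there is $\kappa>0$ such that if $D(\psi_k,\psi_n)<\kappa$, then $\psi_k(x)\in(U\cap B_\epsilon)\,\psi_n(x)$ on a set of measure greater than $0.9$.
\end{Corollary}

\section{Spectral gap and existence of the limiting map}\label{sec:limit}

\begin{Theorem}\label{thm:limit}
The maps $\psi_n$ converge in measure to a map $\varphi\colon X_1\to X_2$, and
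\begin{enumerate}[label=\textup{(B\arabic*)}]
\item\label{B1} $\varphi(hx)=h\varphi(x)$ a.e., for every $h\in H$;
\item\label{B2} $\varphi(x)\in U\psi(x)$ a.e.
\end{enumerate}
\end{Theorem}

We need the following standard consequence of Theorem~\ref{thm:ssg}.

\begin{Lemma}\label{lem:sg}
For every $\epsilon>0$ there is a compactly supported probability measure $\nu$ on $H$ such that the operator $A_\nu f(x)=\int f(hx)\,d\nu(h)$ has norm less than $\epsilon$ on $L^2_0(X_1)$.
\end{Lemma}

\begin{proof}
The space $X_1$ is finitely covered by a product $\prod_jG^j/\Gamma^j$, where $G_1$ is the almost direct product of the $G^j$ and each $\Gamma^j$ is irreducible \cite[Thm.~5.22]{Rag}. Since $U$ is ergodic, $H$ maps nontrivially to each $G^j$, and so with finite kernel and closed image. Thus $L^2_0(X_1)$ embeds in a finite sum of representations of $H$ of the form $L^2_0(G^j/\Gamma^j)\otimes\pi$, with $\pi$ unitary. By Theorem~\ref{thm:ssg} and Fell's absorption principle, each summand has a tensor power that is weakly contained in the regular representation of $H$. As $H$ is not amenable, $L^2_0(X_1)$ has no almost invariant vectors. Hence $\|A_\nu\|<1$ for some compactly supported $\nu$ \cite[Prop.~G.4.2]{BHV}, and a convolution power of $\nu$ will do.
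\end{proof}

The key to Theorem~\ref{thm:limit} is that closeness of two renormalizations improves itself.

\begin{Lemma}\label{lem:improve}
There is $\kappa>0$ such that if $n_j,k_j\to\infty$ and $D(\psi_{k_j},\psi_{n_j})<\kappa$ for all $j$, then $D(\psi_{k_j},\psi_{n_j})\to0$.
\end{Lemma}

\begin{proof}
Put $v=v_1$. Choose a compact $K\subset X_2$ with $m_1(\psi_n^{-1}K)>0.9$ for all $n$. Choose $\epsilon<\delta_0$ with $B_\epsilon\cup v^{-1}B_\epsilon v\subset B_{\iota(K)}$, and let $\kappa$ be given by Corollary~\ref{cor:close}. We suppress the index $j$ and write
\[
f=\psi_{n_j},\qquad f'=\psi_{k_j},\qquad\Delta(x)=\min\{1,d(f(x),f'(x))\}.
\]
All limits are taken as $j\to\infty$.

We first show that $\Delta$ is small on a large set. On a set $F_0$ of measure greater than $0.9$ we have $f'(x)=u_{s(x)}f(x)$ with $u_{s(x)}\in B_\epsilon$. Let $F=F_0\cap v^{-1}F_0\cap f^{-1}K$, so that $m_1(F)>0.7$. On $F$, Proposition~\ref{prop:equiv} gives
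\[
u_{s(x)}f(x)=f'(x)\approx v^{-1}f'(vx)=v^{-1}u_{s(vx)}f(vx)\approx v^{-1}u_{s(vx)}v\,f(x).
\]
By \eqref{eq:inj}, $d(u_{s(x)},v^{-1}u_{s(vx)}v)\to0$ in measure on $F$. The closed subgroups $U$ and $v^{-1}Uv$ meet only at $e$, and $s$ is uniformly bounded on $F_0$. So $s\to0$ in measure on $F$, and
\begin{equation}\label{eq:onF}
\int_F\Delta\,dm_1\to0 .
\end{equation}

Next we spread this over $X_1$. Let $\epsilon'>0$, and take $\nu$ from Lemma~\ref{lem:sg} with $\|A_\nu\|<\epsilon'$. Put
\[
\mathcal E(h,x)=\min\{1,d(f(hx),hf(x))\}+\min\{1,d(f'(hx),hf'(x))\}.
\]
By Proposition~\ref{prop:equiv} and dominated convergence, $\iint\mathcal E\,d\nu\,dm_1\to0$. For $h$ in the support of $\nu$, the triangle inequality gives $\Delta(x)\le C_\nu(\Delta(hx)+\mathcal E(h,x))$. Multiply by $1_F(hx)$ and integrate. By \eqref{eq:onF},
\[
\int\Delta\cdot A_\nu1_F\,dm_1\le C_\nu\Bigl(\int_F\Delta\,dm_1+\iint\mathcal E\,d\nu\,dm_1\Bigr)\to0 .
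\]
Since $\|A_\nu1_F-m_1(F)\|_2\le\epsilon'$ and $0\le\Delta\le1$, the left side is at least $0.7\,D(f,f')-\epsilon'$. As $\epsilon'$ was arbitrary, $D(f,f')\to0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:limit}]
Let $\kappa$ be as in Lemma~\ref{lem:improve}, and suppose that $(\psi_n)$ is not Cauchy. Then there are $\kappa'\in(0,\kappa)$ and $n_j\to\infty$ such that $D(\psi_k,\psi_{n_j})\ge\kappa'$ for some $k>n_j$. Let $k_j$ be the least such $k$. By \eqref{eq:step}, $D(\psi_{k_j},\psi_{n_j})\to\kappa'$, which contradicts Lemma~\ref{lem:improve}. So the limit $\varphi$ exists, and \ref{B1} follows from Proposition~\ref{prop:equiv}. After changing $\varphi$ on a null set, we may assume that it commutes with all of $U$ on a $U$-invariant conull set \cite[Prop.~B.5]{Zi84}.

Fix $\epsilon<\delta_0$ and a large $n$. By Corollary~\ref{cor:close}, for each $k\ge n$ we have $\psi_k(x)\in(U\cap B_\epsilon)\psi_n(x)$ on a set $F_k$ of measure greater than $0.9$. Pass to a subsequence along which $\psi_k\to\varphi$ a.e. The points lying in infinitely many of the corresponding $F_k$ form a set of measure at least $0.9$. Since $U\cap B_\epsilon$ is relatively compact in $U$, almost all of them satisfy $\varphi(x)\in U\psi_n(x)$, which is $U\psi(x)$ by \eqref{eq:sameorbit}. The set where $\varphi(x)\in U\psi(x)$ is $U$-invariant, so it is conull.
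\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:even}]
By \ref{B1} and \ref{B2}, it remains to check that $\varphi$ is measure preserving and essentially injective. For a.e.\ $x$, the $U$-orbit of $\psi(x)$ equidistributes with respect to $m_2$, and by \ref{B2} this is also the orbit of $\varphi(x)$. The $U$-invariant measure $\varphi_*m_1$ is thus carried by generic points for $m_2$, so it equals $m_2$.

Restrict to the invariant conull set where \ref{B2} holds and the orbit of $\psi(x)$ is not periodic. If $\varphi(x)=\varphi(x')$, then $\psi(x')\in U\psi(x)$, so $x'=u_tx$ for some $t$. Then $u_t\varphi(x)=\varphi(x)$, which forces $t=0$. Hence $\varphi$ is an isomorphism of flows. The function $w$ defined by $\varphi(x)=u_{w(x)}\psi(x)$ has a Borel graph, and so it is measurable.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If \ref{A1} holds, the flows are Kakutani equivalent by Theorem~\ref{thm:LK}. If \ref{A2} holds, the map $g\Gamma_1\mapsto c^{-1}\phi(g)\Gamma_2$ is an isomorphism between them.

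Conversely, suppose that the flows are Kakutani equivalent and that \ref{A1} fails. Then one of them is not splitting. Apply Theorem~\ref{thm:even} to an even equivalence that has this flow as its target. It shows that the flows are isomorphic, and Theorem~\ref{thm:iso} provides $\phi$ and $c$. In particular neither flow is splitting. So Theorem~\ref{thm:even} applies to every even equivalence between them, in either direction, and \ref{A2} holds.
\end{proof}

\end{document}
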